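\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}
\title{\bf Noncommutative Laurent biorthogonal polynomials and a matrix discrete Painlev\'e equation: general solution, singularity confinement and degree growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
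We study the matrix discrete Painlev\'e (dP) equation that Dai and Yue derived from noncommutative Laurent biorthogonal polynomials (bi-OPs), extended by one matrix parameter. We first show that every nonsingular solution is given by Toeplitz quasideterminants whose entries are explicit noncommutative polynomials in the initial data. The previously constructed solutions form a subfamily in which all the unknowns commute. For $p\times p$ matrices, we then prove that singularities of arbitrary rank and multiplicity are confined within a number of steps depending only on $p$, unless the Lax matrix is reducible in a specified way. Finally, we show that the degree of the $n$th iterate is $O(pn^2)$ and that this order is attained. In particular, the algebraic entropy vanishes for every matrix size.\\
\textbf{Keywords:} noncommutative Laurent biorthogonal polynomials; matrix discrete Painlev\'e equations; quasideterminant; singularity confinement; algebraic entropy
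\end{abstract}

\section{Introduction}

Laurent biorthogonal polynomials (bi-OPs) are the denominators of two-point Pad\'e approximants and of the associated continued fractions; see Jones, Thron and Waadeland \cite{JTW} and Hendriksen and van Rossum \cite{HvR}. They are closely tied to integrable systems. An exponential deformation of their moments produces the relativistic Toda (rToda) lattice \cite{KMZ}, and semi-classical weights lead to discrete Painlev\'e (dP) equations \cite{YCHL}, among them the alternate dP II equation \cite{NSKGR}. The corresponding theory for ordinary orthogonal polynomials (OPs) is surveyed by Van Assche \cite{VA}.

Two properties are commonly taken as signs that a difference equation is integrable. One is singularity confinement \cite{GRP}, and the other is polynomial growth of the degrees of the iterates, which implies zero algebraic entropy \cite{BV}. For scalar dP equations of second order, both are explained by Sakai's rational surfaces \cite{Sakai,Tak}. In higher dimension the geometric method has been carried out for particular maps; see \cite{CT,Tak26} and references therein. Adler, van Moerbeke and Vanhaecke \cite{AvMV} proved confinement for generic solutions of a family of scalar recurrences of higher order.

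Solutions coming from semi-classical weights are special, but determinant formulas also exist for general solutions. Kajiwara et al.\ \cite{KMNOY} expressed general solutions of the Toda equation by Hankel determinants, and the generating function of the entries satisfies a Riccati equation \cite{KMO}. In the language of OPs, this is the passage from the semi-classical class to the Laguerre--Hahn class \cite{Magnus,RW}. Hankel quasideterminants play the same role for noncommutative Painlev\'e II and IV equations \cite{RR,BRRS}. It is also known that Schlesinger transformations \cite{JM} multiply isomonodromic tau functions by block Toeplitz determinants \cite{IMT}.

Many matrix dP equations are now available. They have been obtained from matrix OPs \cite{CM,CM2,BFM,CdlI}, from reductions of non-Abelian lattices \cite{Adler}, from affine Weyl groups \cite{Bob1}, and as hierarchies of Lax pairs \cite{Bob2}. Less is known about their singularities. The closest result is due to Cassatella-Contra, Ma\~nas and Tempesta \cite{CMT}. They proved that a singularity of the matrix dP I equation is confined in four steps, provided that several auxiliary determinants do not vanish. We know of no result that covers all degenerate singularities of a matrix dP equation, and of no proof of quadratic degree growth for arbitrary matrix size.

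Recently, Dai and Yue \cite{DY} derived a matrix dP equation by stationary reduction of a noncommutative nonisospectral rToda lattice. They also constructed quasideterminant solutions from one family of weights. As we shall see, all the unknowns commute with one another in those solutions. In this paper, we solve their equation for arbitrary nonsingular initial data over any algebra (Theorem \ref{thm:general}). The moments in our formulas are polynomials in the initial data, so they remain meaningful when the solution becomes singular. This lets us prove that, outside an explicitly described exceptional set, all singularities are confined within a uniformly bounded number of steps (Theorem \ref{thm:conf}). It also gives the order of the degree growth (Theorem \ref{thm:deg}).

The paper is organized as follows. Section \ref{sec:pre} collects the facts we need about quasideterminants and noncommutative Laurent bi-OPs. Section \ref{sec:general} gives the general solution and the weights of all half-lattice solutions. Section \ref{sec:conf} treats singularity confinement and degree growth, and Section \ref{sec:end} discusses what remains open.

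\section{Preliminaries}\label{sec:pre}

In this section, we fix the notation and relate moments to continued fractions. Throughout, $R$ is an associative $\C$-algebra with unity $1$, the variable $\lambda$ is central, and $\theta=\lambda\,d/d\lambda$.

\subsection{Quasideterminants}

Let $A$ be an invertible square matrix over $R$, and let $B$ be a column, $C$ a row and $d\in R$. The quasideterminant \cite{GGRW} is
\[
\begin{vmatrix}A&B\\ C&\boxed{d}\end{vmatrix}=d-CA^{-1}B .
\]
It is invertible if and only if the bordered matrix is, and its inverse is then the corner entry of the inverse matrix. When $R=\C^{p\times p}$, the determinant of the bordered matrix is $\det A\,\det(d-CA^{-1}B)$.

\subsection{Noncommutative Laurent bi-OPs}

Given moments $m_j\in R$, $j\in\Z$, put $\cL(\sum\gamma_j\lambda^j)=\sum\gamma_jm_j$ and
\[
\Lambda_n^{(s)}=(m_{i-k+s})_{i,k=0}^{n-1},\qquad s=0,1 .
\]
We call the moments \emph{regular} if all these matrices are invertible. In that case there is a unique monic polynomial $P_n$ of degree $n$ with $\cL(\lambda^{-k}P_n)=0$ for $0\le k<n$. Multiplying all moments on the right by $m_1^{-1}$ does not change $P_n$, so we normalize $m_1=1$. The elements $H_n=\cL(\lambda^{-n}P_n)$ and $\tau_n=\cL(\lambda P_n)$ are
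\begin{equation}\label{Htau}
H_n=\begin{vmatrix}m_0&\cdots&m_{1-n}&m_{-n}\\ \vdots&&\vdots&\vdots\\ m_{n-1}&\cdots&m_0&m_{-1}\\ m_n&\cdots&m_1&\boxed{m_0}\end{vmatrix},\qquad
\tau_n=\begin{vmatrix}m_0&\cdots&m_{1-n}&m_{1}\\ \vdots&&\vdots&\vdots\\ m_{n-1}&\cdots&m_0&m_{n}\\ m_n&\cdots&m_1&\boxed{m_{n+1}}\end{vmatrix}.
\end{equation}
The two bordered matrices are $\Lambda_{n+1}^{(0)}$ and, up to the order of the columns, $\Lambda_{n+1}^{(1)}$. As in \cite{DY}, we have $P_1=\lambda-b_0$ and
\begin{gather}
P_{n+1}=(\lambda-b_n)P_n+\lambda a_nP_{n-1},\qquad n\ge1,\label{rec}\\
b_0=m_0^{-1},\qquad a_n=-\tau_n\tau_{n-1}^{-1},\qquad b_n=a_nH_{n-1}H_n^{-1}.\label{ab}
\end{gather}
Indeed, the difference of the two sides of \eqref{rec} has degree at most $n$ and is annihilated by $\cL(\lambda^{-k}\,\cdot\,)$ for $0\le k\le n$.

We encode the moments in the two series
\begin{equation}\label{series}
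f^\infty=\sum_{j\ge1}m_j\lambda^{-j},\qquad f^0=-\sum_{j\le0}m_j\lambda^{-j}.
\end{equation}
For every polynomial $P$ they satisfy
\begin{equation}\label{diff}
Pf^\infty-Pf^0=\sum_{k\in\Z}\cL(\lambda^{-k}P)\lambda^k .
\end{equation}
The next proposition is the noncommutative form of a classical correspondence \cite{JTW,HvR}.

\begin{prop}\label{prop:favard}
Formulas \eqref{ab} give a bijection between regular moments with $m_1=1$ and sequences $b_0,a_1,b_1,\dots$ of invertible elements. The series $f^\infty$ and $f^0$ are the terms $f_0$ of the unique solutions of
\begin{equation}\label{cf}
f_n=(\lambda-b_n+\lambda f_{n+1}a_{n+1})^{-1},\qquad n\ge0,
\end{equation}
in $\lambda^{-1}R[[\lambda^{-1}]]$ and in $R[[\lambda]]$, respectively.
\end{prop}

\begin{proof}
Let invertible $b_0,a_1,\dots$ be given. The map $F(g)=(\lambda-b_n+\lambda ga_{n+1})^{-1}$ preserves both spaces of series. Since $F(g)-F(\tilde g)=-\lambda F(g)(g-\tilde g)a_{n+1}F(\tilde g)$, it raises the order of differences by one. Hence \eqref{cf} has a unique solution in each space, with $f_n^\infty=\lambda^{-1}+\cdots$ and $f_n^0=-b_n^{-1}+\cdots$. Define the moments from $f_0$ by \eqref{series}.

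Let $P_n$ and $Q_n$ solve \eqref{rec} with $P_0=1$, $P_1=\lambda-b_0$, $Q_0=0$, $Q_1=1$. Induction using \eqref{cf} gives
\begin{equation}\label{rem}
P_nf_0-Q_n=(-\lambda f_na_n)\cdots(-\lambda f_1a_1)f_0 .
\end{equation}
The right-hand side starts with $\lambda^{-1}$ at infinity and with $\lambda^n$ at zero, and both leading coefficients are invertible. By \eqref{diff}, $\cL(\lambda^{-k}P_n)=0$ for $0\le k<n$, while $\cL(\lambda P_n)$ and $\cL(\lambda^{-n}P_n)$ are invertible. It follows inductively from \eqref{Htau} that the moments are regular and that the $P_n$ are their bi-OPs.

Finally, regular moments with $m_1=1$ are determined by their bi-OPs. We have $m_0=b_0^{-1}$, the relation $\cL(P_n)=0$ determines $m_n$, and $\cL(\lambda^{1-n}P_n)=0$ determines $m_{1-n}$ because $P_n(0)=(-1)^nb_{n-1}\cdots b_0$ is invertible.
\end{proof}

\section{General solution of the matrix discrete Painlev\'e equation}\label{sec:general}

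In this section, we first write the equation as a first order system with a Lax pair. We then show that it is equivalent to a quadratic recursion for the moments, and solve this recursion by weights in the half-lattice case.

\subsection{The matrix dP equation and its Lax pair}

Fix $\alpha,\beta\in\C\setminus\{0\}$ and $K\in R$. We consider the system
\begin{subequations}\label{dP}
\begin{align}
\cA_n&:=a_n+[K,a_n]+\alpha(b_na_n-a_{n+1}a_n+a_na_{n-1}-a_nb_{n-1})+\beta(b_n^{-1}a_n-a_nb_{n-1}^{-1})=0,\\
\cB_n&:=b_n+[K,b_n]+\alpha(b_na_n-a_{n+1}b_n)+\beta(b_{n+1}^{-1}a_{n+1}-a_nb_{n-1}^{-1})=0 .
\end{align}
\end{subequations}
For $K=0$ this is the equation of \cite{DY}, with $\alpha=\alpha_1/\alpha_0$ and $\beta=\alpha_2/\alpha_0$ in their notation. For general $K$ it describes the solutions of their lattice that have the form $e^{-tK}a_ne^{tK}$, $e^{-tK}b_ne^{tK}$ when $\alpha_0=1$. Commutator terms of this kind are familiar from matrix Painlev\'e equations \cite{AS}.

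We call $(a_n,b_n)_{n\ge0}$ \emph{admissible} if $b_0,a_1,b_1,\dots$ are invertible; $a_0$ is arbitrary. A \emph{nonsingular solution} is an admissible sequence satisfying \eqref{dP} for all $n\ge1$. For any admissible sequence, define $x_n=(a_n,u_n,c_n,d_n)$ by $u_n=b_n^{-1}$ and
\begin{equation}\label{cd}
\begin{aligned}
c_n&=\alpha(a_{n+1}-b_n)-\beta u_n-K-1,\\
\beta d_n&=b_n+[K,b_n]+\alpha(b_na_n-a_{n+1}b_n)+\beta u_{n+1}a_{n+1}.
\end{aligned}
\end{equation}
Then
\begin{equation}\label{AB}
\cA_n=a_n(\alpha a_{n-1}-\alpha b_{n-1}-\beta u_{n-1}-K)-c_na_n,\qquad \cB_n=\beta(d_n-a_nu_{n-1}).
\end{equation}
Thus \eqref{dP} becomes $x_{n+1}=\Phi(x_n)$, where $\Phi(a,u,c,d)=(\bar a,\bar u,\bar c,\bar d)$ is given, with $b=u^{-1}$, by
\begin{equation}\label{Phi}
\begin{aligned}
\bar a&=b+\alpha^{-1}(c+\beta u+K+1),&\qquad \bar u&=\big(d-\beta^{-1}(b+[K,b]+\alpha ba-\alpha\bar ab)\big)\bar a^{-1},\\
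\bar c&=\bar a(\alpha a-\alpha b-\beta u-K)\bar a^{-1},&\bar d&=\bar au .
\end{aligned}
\end{equation}
We use the following form of the Lax pair of \cite{DY}, in which $W$ depends linearly on $x=(a,u,c,d)$:
\begin{equation}\label{Lax}
U_n=\begin{pmatrix}0&\lambda a_{n+1}\\ 1&\lambda-b_n\end{pmatrix},\quad
W(x)=\begin{pmatrix}-\alpha\lambda-\beta\lambda^{-1}-c&\alpha\lambda a-\beta d\\ \alpha-\beta\lambda^{-1}u&K-\alpha a\end{pmatrix},\quad W_n=n+W(x_n).
\end{equation}

\begin{lem}\label{lem:lax}
For every admissible sequence and every $n\ge0$,
\[
Z_n:=W_{n+1}U_n-U_nW_n-\theta U_n=\begin{pmatrix}-\cB_{n+1}&\lambda\cA_{n+1}-\cB_{n+1}(\lambda-b_n)\\0&0\end{pmatrix}.
\]
\end{lem}

\begin{proof}
Multiplying out gives
\begin{align*}
(Z_n)_{11}&=\beta(a_{n+1}u_n-d_{n+1}),\\
(Z_n)_{12}&=\lambda\big(a_{n+1}(\alpha a_n-\alpha b_n-K)-c_{n+1}a_{n+1}-\beta d_{n+1}\big)+\beta(d_{n+1}b_n-a_{n+1}),\\
(Z_n)_{21}&=c_n+K+1+\alpha b_n+\beta u_n-\alpha a_{n+1},\\
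(Z_n)_{22}&=\beta d_n-b_n-[K,b_n]-\alpha(b_na_n-a_{n+1}b_n)-\beta u_{n+1}a_{n+1}.
\end{align*}
The claim follows from \eqref{cd} and \eqref{AB}.
\end{proof}

\subsection{Quasideterminant solutions for arbitrary initial data}

For $y\in R$, write
\[
\sigma_j(y)=\sum_{k=1}^{j-1}m_k\,y\,m_{j-k}\quad(j\ge1),\qquad \sigma_j(y)=-\sum_{k=j}^{0}m_k\,y\,m_{j-k}\quad(j\le0).
\]
Given $x=(a,u,c,d)\in R^4$, define $m_j=m_j(x)$ by $m_0=u$, $m_1=1$ and
\begin{equation}\label{mom}
\Omega_j:=\alpha m_{j+1}+\beta m_{j-1}+(j+K-\alpha a)m_j+m_jc+\alpha\sigma_{j+1}(a)-\beta\sigma_j(d)=0,\qquad j\in\Z .
\end{equation}
This determines $m_{j+1}$ when $j\ge1$ and $m_{j-1}$ when $j\le0$. Only divisions by $\alpha$ and $\beta$ occur, so each $m_j(x)$ is a noncommutative polynomial in $a,u,c,d,K$.

The recursion is a Riccati equation in disguise. Put $\eta=(f,1)$, $\xi=(1,-f)^T$ and
\begin{equation}\label{ric}
\rho=\eta\,(W(x)\xi-\theta\xi)=\theta f+\alpha-\beta\lambda^{-1}u-(K-\alpha a)f-f(\alpha\lambda+\beta\lambda^{-1}+c)-f(\alpha\lambda a-\beta d)f .
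\end{equation}
For any moments with $m_0=u$ and $m_1=1$, substituting the series \eqref{series} gives
\begin{equation}\label{rhoOm}
\rho^\infty=-\sum_{j\ge1}\Omega_j\lambda^{-j},\qquad \rho^0=\sum_{j\le0}\Omega_j\lambda^{-j}.
\end{equation}

\begin{thm}\label{thm:general}
An admissible sequence solves \eqref{dP} for all $n\ge1$ if and only if the moments of $b_0,a_1,b_1,\dots$ are $m_j(x_0)$. Conversely, let $x=(a,u,c,d)\in R^4$ be such that the moments $m_j(x)$ are regular. Then $a_0=a$ and the quasideterminant formulas \eqref{Htau}, \eqref{ab} define a nonsingular solution with $x_0=x$. Hence these formulas give every nonsingular solution exactly once.
\end{thm}

\begin{proof}
Take an admissible sequence, and let $f_n$ be either solution of \eqref{cf}. Form $\eta_n,\xi_n,\rho_n$ from $f_n$ and $x_n$. Equation \eqref{cf} gives
\[
\eta_n\xi_n=0,\qquad U_n\xi_n=-\lambda\,\xi_{n+1}a_{n+1}f_n,\qquad \eta_{n+1}U_n=f_n^{-1}\eta_n .
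\]
Multiply the identity $(W_{n+1}-\theta)(U_n\xi_n)=Z_n\xi_n+U_n(W_n-\theta)\xi_n$ on the left by $\eta_{n+1}$. We obtain
\[
-\lambda\rho_{n+1}a_{n+1}f_n=\eta_{n+1}Z_n\xi_n+f_n^{-1}\rho_n.
\]
By Lemma \ref{lem:lax} and \eqref{cf}, this reads
\begin{equation}\label{key}
\rho_n=\lambda f_n\Big(f_{n+1}\big(\cA_{n+1}+\cB_{n+1}f_{n+1}a_{n+1}\big)-\rho_{n+1}a_{n+1}\Big)f_n .
\end{equation}
By \eqref{rhoOm}, $\rho_n^\infty=O(\lambda^{-1})$ and $\rho_n^0=O(1)$ for all $n$. Then \eqref{key} improves these estimates to
\begin{equation}\label{better}
\rho_n^\infty=O(\lambda^{-2}),\qquad \rho_n^0=O(\lambda).
\end{equation}

Suppose that \eqref{dP} holds. Then $\rho_n=-\lambda f_n\rho_{n+1}a_{n+1}f_n$. Each use of this relation raises the order by one, both at infinity and at zero. Hence $\rho_0^\infty=\rho_0^0=0$, which is \eqref{mom}.

Suppose instead that $\rho_n^\infty=\rho_n^0=0$ for some $n$. Then
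\[
\rho_{n+1}a_{n+1}=f_{n+1}(\cA_{n+1}+\cB_{n+1}f_{n+1}a_{n+1}).
\]
In view of \eqref{better}, the coefficient of $\lambda^{-1}$ at infinity gives $\cA_{n+1}=0$. The constant term at zero then gives $\cB_{n+1}=0$, and so $\rho_{n+1}^\infty=\rho_{n+1}^0=0$. Induction from $n=0$ proves the first assertion.

Now let $m_j(x)$ be regular. The resulting sequence is admissible, and $x_0=(a,u,c_0,d_0)$. By \eqref{better}, the equations $\Omega_1=\Omega_0=0$ hold with $(c_0,d_0)$ in place of $(c,d)$. The first of them determines $c$. The second contains $d$ only in the term $\beta udu$, so it determines $d$. Therefore $x_0=x$, and the first assertion applies.
\end{proof}

\subsection{Weight functions for the half-lattice solutions}

The boundary condition natural for bi-OPs is that $a_0=0$ and that \eqref{dP} also holds at $n=0$. By \eqref{cd}, this means $a_0=d_0=0$. The recursion \eqref{mom} is then linear. Let $R=\C^{p\times p}$ and, as in \cite{DY}, let $\alpha<0<\beta$. Let $\Gamma_1=(0,+\infty)$, and let $\Gamma_2$ be the loop that comes from $+\infty$, circles the origin counterclockwise and returns, with $0\le\arg\lambda\le2\pi$.

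\begin{coro}\label{cor:weights}
The nonsingular solutions with $a_0=d_0=0$ are exactly the recurrence coefficients of those moments
\begin{equation}\label{weights}
\mu_j=\sum_{l=1}^2\int_{\Gamma_l}\lambda^{j-1}e^{\alpha\lambda-\beta/\lambda}\,\lambda^KV_l\,\lambda^C\,d\lambda,\qquad V_1,V_2,C\in\C^{p\times p},
\end{equation}
that are regular.
\end{coro}

\begin{proof}
Integration by parts gives
\begin{equation}\label{lin}
\alpha\mu_{j+1}+\beta\mu_{j-1}+(j+K)\mu_j+\mu_jC=0.
\end{equation}
So $m_j=\mu_j\mu_1^{-1}$ satisfies \eqref{mom} with $a=d=0$ and $c=\mu_1C\mu_1^{-1}$. By Theorem \ref{thm:general}, it remains to show that every solution of \eqref{lin} has the form \eqref{weights}.

Put $y_l(\nu)=\int_{\Gamma_l}\lambda^{\nu-1}e^{\alpha\lambda-\beta/\lambda}d\lambda$, $r=\sqrt{-\beta/\alpha}$ and $z=2\sqrt{-\alpha\beta}$. In terms of modified Bessel functions,
\[
y_1(\nu)=2r^\nu\mathsf K_\nu(z),\qquad y_2(\nu)=2\pi i\,e^{i\pi\nu}r^\nu\mathsf I_{-\nu}(z).
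\]
The first formula is \cite[10.32.10]{DLMF}. The second follows by expanding $e^{-\beta/\lambda}$ and using Hankel's integral for the gamma function. The identity $\mathsf I_\nu\mathsf K_{\nu+1}+\mathsf I_{\nu+1}\mathsf K_\nu=1/z$ \cite[10.28.2]{DLMF} yields
\[
y_1(\nu)y_2(\nu+1)-y_2(\nu)y_1(\nu+1)=-4\pi i\,e^{i\pi\nu}r^{2\nu+1}/z,
\]
which never vanishes. With the linear operator $\mathcal TV=KV+VC$, we have $\mu_j=y_1(j+\mathcal T)V_1+y_2(j+\mathcal T)V_2$. Hence $(V_1,V_2)\mapsto(\mu_0,\mu_1)$ is bijective.
\end{proof}

\begin{rmk}\label{rmk:comm}
Up to a shift of $C$ and a right factor, the moments of \cite{DY} are the case $K=0$, $V_2=0$. The normalized moments $m_j=V_1y_1(j+C)y_1(1+C)^{-1}V_1^{-1}$ are then functions of the single matrix $V_1CV_1^{-1}$. Consequently, all the $a_n$ and $b_n$ commute.
\end{rmk}

\begin{rmk}\label{rmk:pos}
Take $V_2=0$, $V_1$ positive definite and $C=K^*+\nu$ with $\nu$ real. The weight is then positive definite; two-sided weights of this type are standard for matrix OPs \cite{BFM,CdlI}. Reversing the block columns turns $\Lambda_n^{(s)}$ into a positive definite Hankel matrix, so the moments are regular. It follows that, for $a=d=0$, no $\det\Lambda_n^{(s)}$ vanishes identically in $(u,c)$. Thus all $(u,c)$ outside countably many hypersurfaces give nonsingular solutions. Since $\alpha[a_1,b_0]=[c+K,b_0]$, these are in general noncommutative when $p\ge2$, even for $K=0$.
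\end{rmk}

\section{Singularity confinement and degree growth}\label{sec:conf}

From now on $R=\C^{p\times p}$, and $\alpha,\beta\ne0$ and $K$ are arbitrary. We first interpret the Toeplitz determinants geometrically. We then prove confinement, and finally estimate the degrees.

\subsection{Toeplitz determinants and Schlesinger transformations}

Define the polynomials
\[
\Delta_n^{(s)}(x)=\det\big(m_{i-k+s}(x)\big)_{i,k=0}^{n-1},\qquad x\in\C^{4p^2}.
\]
In particular, $\Delta_0^{(0)}=\Delta_0^{(1)}=\Delta_1^{(1)}=1$.

The map \eqref{Phi} is the composition of the four birational substitutions $c\to\bar a$, $d\to\bar u$, $a\to\bar c$, $u\to\bar d$. Their Jacobians are $\alpha^{-p^2}$, $(\det\bar a)^{-p}$, $\alpha^{p^2}$ and $(\det\bar a)^p$. So $\Phi$ is birational with Jacobian $\pm1$. Every $x$ outside countably many hypersurfaces therefore starts a nonsingular solution, and the formulas of Theorem \ref{thm:general} are identities between rational functions of $x$. They give
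\begin{equation}\label{dets}
\det a_n=\pm\frac{\Delta_{n+1}^{(1)}\Delta_{n-1}^{(0)}}{\Delta_n^{(0)}\Delta_n^{(1)}}\quad(n\ge1),\qquad
\det u_n=\pm\frac{\Delta_{n+1}^{(0)}\Delta_n^{(1)}}{\Delta_n^{(0)}\Delta_{n+1}^{(1)}}\quad(n\ge0).
\end{equation}
We say that $\Phi^n$ is \emph{regular} at $x$ if its components, written in lowest terms, have denominators that do not vanish at $x$.

\begin{lem}\label{lem:reg}
If $\Delta_n^{(0)}\Delta_n^{(1)}\Delta_{n+1}^{(1)}$ does not vanish at $x$, then $\Phi^n$ is regular at $x$ and is biholomorphic near $x$.
\end{lem}

\begin{proof}
Let $n\ge1$. By \eqref{rec} and Lemma \ref{lem:lax},
\[
T_n:=U_{n-1}\cdots U_0=\begin{pmatrix}\lambda a_nQ_{n-1}&\lambda a_nP_{n-1}\\ Q_n&P_n\end{pmatrix},\qquad W_n=(T_nW_0+\theta T_n)T_n^{-1}.
\]
Both $P_n$ and $\tau_n$ are regular where $\Delta_n^{(0)}\ne0$. Also $a_nP_{n-1}=-\tau_n(\tau_{n-1}^{-1}P_{n-1})$, and the coefficients of $\tau_{n-1}^{-1}P_{n-1}$ form the first block row of $(\Lambda_n^{(1)})^{-1}$. By \eqref{rem}, $Q_k$ is the polynomial part of $P_kf^\infty$. Hence $T_n$ is regular at $x$. So is $T_n^{-1}$, because
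\[
\det T_n=\pm\lambda^{pn}\det\tau_n=\pm\lambda^{pn}\Delta_{n+1}^{(1)}/\Delta_n^{(0)}.
\]
Thus $W_n$ is regular at $x$, and $x_n$ can be read off from its entries. The Jacobian of $\Phi^n$ is $\pm1$, which gives the last assertion.
\end{proof}

To control the zeros of $\Delta_n^{(s)}$ we regard Schlesinger transformations as modifications of vector bundles, a point of view used for dP equations by Arinkin and Borodin \cite{AB}. Put $t_0=\lambda$, $t_\infty=\lambda^{-1}$, $\gamma_0=\beta$ and $\gamma_\infty=\alpha$. By a \emph{system} we mean a vector bundle $E$ of rank $2p$ on $\mathbb P^1$ with a meromorphic connection, regular on $\C^\times$, of the following kind. At $z=0,\infty$, its covariant derivative along $\theta$ acts on rows in a local basis by
\[
\nabla v=\theta v+vA,\qquad A=t_z^{-1}A_0+A_1+t_zA_2+\cdots,
\]
where $A_0$ is similar to $\operatorname{diag}(-\gamma_z1_p,0_p)$.

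We use two classical facts. By the Birkhoff--Grothendieck theorem, $E\cong\bigoplus\cO(k_i)$ with $k_1\ge\dots\ge k_{2p}$. In particular, a bundle $E$ of degree zero is trivial if and only if $E(-\infty)$ has no nonzero section. By the formal splitting theorem \cite[\S11]{Wasow}, the completed stalk at $z$ is a direct sum $L_z^\rr\oplus L_z^\ee$ of two $\C[[t_z]]$-modules of rank $p$ with
\[
\nabla L_z^\rr\subset L_z^\rr,\qquad(\nabla+\gamma_zt_z^{-1})L_z^\ee\subset L_z^\ee .
\]
We call them the regular and exponential parts. These two operators act modulo $t_z$ by matrices $\Theta_z^\rr$ and $\Theta_z^\ee$, which are the diagonal blocks of $A_1$ in a basis where $A_0$ is diagonal.

Let $\Pi=\sum_k\Pi_kt_z^k$ be the projector onto $L_z^\ee$ along $L_z^\rr$, so that $\Pi_0=-A_0/\gamma_z$. Relative to $\Pi_0$, the equation $\Pi^2=\Pi$ determines the diagonal blocks of $\Pi_k$ recursively, and $\theta\Pi=[A,\Pi]$ determines the off-diagonal blocks. Hence each $\Pi_k$ is a polynomial in $\gamma_z^{-1}$ and the $A_i$.

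For $n\in\Z$ and $s=0,1$, let $E_n^{(s)}$ be the system that agrees with $E$ over $\C^\times$ and has the completed stalks
\begin{equation}\label{mod}
\lambda^nL_\infty^\rr\oplus\lambda^{-s}L_\infty^\ee\quad\text{at }\infty,\qquad L_0^\rr\oplus\lambda^{n-s}L_0^\ee\quad\text{at }0 .
\end{equation}
It has the same degree as $E$, and $(E_1^{(0)})_n^{(s)}=E_{n+1}^{(s)}$.

The trivial bundle with $\nabla v=\theta v+vW(x)$ is a system, which we denote by $E(x)$. Its matrix $A_0$ is diagonal in the basis $(1,-a),(0,1)$ at infinity and in the basis $(1,0),(-u,1)$ at zero. This gives
\begin{equation}\label{exps}
\Theta_\infty^\rr=K,\qquad\Theta_\infty^\ee=-c-\alpha a,\qquad\Theta_0^\rr=K-\alpha a+\beta ud,\qquad\Theta_0^\ee=-c-\beta du .
\end{equation}

\begin{lem}\label{lem:toep}
For every $x$ and every $n\ge0$, the bundle $E(x)_n^{(s)}$ is trivial if and only if $\Delta_n^{(s)}(x)\ne0$.
\end{lem}

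\begin{proof}
Form $f^z$, $\eta$, $\xi$ from the moments $m_j(x)$. Since $(\nabla\eta)\xi=\rho^z=0$, the rows of $\nabla\eta$ are combinations of those of $\eta$. They have no pole, because $\eta A_0=O(t_z)$. So the rows of $\eta$ span a $\nabla$-stable direct summand of rank $p$. It must be $L_z^\rr$, since $\nabla$ lowers the order of every nonzero exponential vector by one. Consequently $(Q,P)\mapsto Q-Pf^z$ has kernel $L_z^\rr$ and maps $L_z^\ee$ isomorphically onto $\C[[t_z]]^p$.

For $n\ge1$, a section of $E(x)_n^{(s)}(-\infty)$ is therefore a polynomial row $(Q,P)$ of degree less than $n$ with
\[
Pf^\infty-Q=O(\lambda^{-s-1}),\qquad Pf^0-Q=O(\lambda^{n-s}).
\]
Here $Q$ has to be the polynomial part of $Pf^\infty$. By \eqref{diff}, the remaining conditions are $\cL(\lambda^{-k}P)=0$ for $-s\le k<n-s$. Their matrix is $\Lambda_n^{(s)}$, which proves the claim.

For $n=s=0$ there is nothing to prove. For $n=0$ and $s=1$, a section is $\lambda^{-1}(Q,P)$ with constant $Q$ and $P$. The condition at infinity gives $Q=0$, and the condition at zero gives $P=0$.
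\end{proof}

A $\C(\lambda)$-subspace $S$ of the rational sections of $E$ is \emph{invariant} if $\nabla S\subset S$. It defines a subbundle $S\cap E$. The next lemma collects standard properties of connections in the form we need.

\begin{lem}\label{lem:inv}
Let $E$ be a system and $S$ an invariant subspace.
\begin{enumerate}
\item[(a)] The completion of $S$ at $z$ is the sum $S_z^\rr\oplus S_z^\ee$ of its intersections with the spans of $L_z^\rr$ and $L_z^\ee$. With the index $\iota(S)=\dim S_\infty^\rr-\dim S_0^\ee$, we have
\begin{equation}\label{degS}
\deg(S\cap E_n^{(s)})=\deg(S\cap E_0^{(s)})+n\,\iota(S).
\end{equation}
\item[(b)] The subspaces $S_z^\rr$ and $S_z^\ee$ select $\dim S_z^\rr$ eigenvalues of $\Theta_z^\rr$ and $\dim S_z^\ee$ eigenvalues of $\Theta_z^\ee$. The sums of the selected eigenvalues at $\infty$ and at $0$ differ by an integer.
\item[(c)] If $k_i-k_{i+1}\ge3$, then $\cO(k_1)\oplus\dots\oplus\cO(k_i)$ is invariant.
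\end{enumerate}
\end{lem}

\begin{proof}
(a) The operator $D=-\gamma_z^{-1}t_z\nabla$ raises the order on $L_z^\rr$, and $1-D$ raises it on $L_z^\ee$. Hence $1-(1-D^k)^k$ tends to the projector onto $L_z^\ee$ in the $t_z$-adic topology as $k\to\infty$. The completed stalk of $S\cap E$ is closed and $D$-stable, so it is stable under the projector. Formula \eqref{degS} now follows from \eqref{mod}.

(b) Modulo $t_z$, the intersections of $S_z^\rr$ and $S_z^\ee$ with the stalk are invariant subspaces of $\Theta_z^\rr$ and $\Theta_z^\ee$. This selects the eigenvalues. In a basis of $S\cap E$ over $\C^\times$, the trace of the connection matrix is a Laurent polynomial. Passing to a basis adapted to (a) changes the trace by a logarithmic derivative, whose constant term is an integer. So each of the two sums is congruent modulo $\Z$ to the constant term of the same Laurent polynomial.

(c) Let $F$ be this subbundle. Then $\nabla$ induces an $\cO$-linear map $F\to(E/F)\otimes\cO(2)$, which vanishes for degree reasons.
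\end{proof}

\subsection{Singularity confinement}

We call $x$ \emph{exceptional} if $E(x)$ has an invariant subspace of positive index. In particular, $x$ is not exceptional if the linear equation $\theta\psi=W(x)\psi$ is irreducible. The following criteria are easy to check.

\begin{prop}\label{prop:crit}
The point $x$ is not exceptional in either of the following cases.
\begin{enumerate}
\item[(a)] There are no sub-multisets $J_z^\rr,J_z^\ee$ of the spectra of the matrices \eqref{exps} such that
\[
|J_\infty^\rr|+|J_\infty^\ee|=|J_0^\rr|+|J_0^\ee|,\qquad|J_\infty^\rr|>|J_0^\ee|,\qquad
\sum J_\infty^\rr+\sum J_\infty^\ee-\sum J_0^\rr-\sum J_0^\ee\in\Z .
\]
This holds for all but countably many points of each line $\{(a+\zeta1_p,u,c,d):\zeta\in\C\}$.
\item[(b)] We have $a=d=0$, and neither $K$ nor $c$ has two eigenvalues differing by a nonzero integer.
\end{enumerate}
\end{prop}

\begin{proof}
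Part (a) follows from Lemma \ref{lem:inv}(b). Along the line, the alternating sum changes by $\alpha\zeta(|J_0^\rr|-|J_\infty^\ee|)=\alpha\zeta(|J_\infty^\rr|-|J_0^\ee|)$, which is not constant.

In case (b), the rows $(Q,0)$ form the exponential part at both points. For an invariant $S$, put $S_1=\{Q:(Q,0)\in S\}$ and let $S_2$ be the projection of $S$ to the second component. Then $\iota(S)=\dim S_2-\dim S_1$. The space $S_2$ is invariant under $P\mapsto\theta P+PK$, so its fibre at $\lambda$ is $S_2(1)\lambda^{-K}$. It is single-valued, so $S_2(1)$ is stable under $e^{-2\pi iK}$. By hypothesis, $K$ is a polynomial in this matrix. Hence $S_2$ has a constant basis. The same argument with $-c$ applies to $S_1$.

Suppose that $\iota(S)>0$. Choose a constant row $P\in S_2$ and a constant column $w$ with $S_1w=0$ and $Pw\ne0$. The projection $S\to S_2$ is compatible with the connections, so it has constant rank over $\C^\times$. Thus $(Q,P)\in S$ for some Laurent polynomial row $Q$. Its exponential component at $z$ is $(Q-Pf^z,0)$, and Lemma \ref{lem:inv}(a) gives $Qw=Pf^\infty w=Pf^0w$. This is impossible, since $Pf^\infty w$ contains the term $Pw\,\lambda^{-1}$ and $Pf^0w$ has no negative powers.
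\end{proof}

We also need a recurrence principle. Arguments of this type are familiar from the dynamical Mordell--Lang problem \cite{BGT}. The version below requires neither continuity nor invertibility of the map.

\begin{lem}\label{lem:noeth}
Let $\cP$ be a Noetherian topological space with open subsets $O_n$, $n\in\Z$. Let $\varphi:\cP\to\cP$ be a map with $\varphi^{-1}(O_n)=O_{n+1}$ for all $n$. Then there is an $N$ such that, for every $y\in O_0$, any $N$ consecutive nonnegative integers contain an $n$ with $y\in O_n$.
\end{lem}

\begin{proof}
Let $y\in O_0$, and let $Y_k$ be the closure of $\{\varphi^j(y):j\ge k\}$. These closed sets decrease, so $Y_k=Y_{k+1}$ for some $k$. The open set $O_{-k}$ contains the point $\varphi^k(y)$ of $Y_{k+1}$. It therefore contains $\varphi^j(y)$ for some $j>k$, which means that $y\in O_{j-k}$. Thus $O_1,O_2,\dots$ cover $O_0$. Every subset of a Noetherian space is quasi-compact, so $O_0\subset O_1\cup\dots\cup O_N$ for some $N$. Applying this to $\varphi^n(y)$ whenever $y\in O_n$ proves the lemma.
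\end{proof}

\begin{thm}\label{thm:conf}
For each $p$ there is an integer $N(p)$, independent of $\alpha$, $\beta$, $K$ and $x$, such that the following hold for all $x\in\C^{4p^2}$.
\begin{enumerate}
\item[(i)] If $x$ is not exceptional, then any $N(p)$ consecutive nonnegative integers contain an $n$ such that $\Delta_n^{(0)}\Delta_n^{(1)}\Delta_{n+1}^{(1)}\ne0$ at $x$. For this $n$, the iterate $\Phi^n$ is regular at $x$ and biholomorphic near $x$.
\item[(ii)] If, in addition, $x$ comes from initial data $(a_0,b_0,a_1,b_1)$ with $b_0,a_1,b_1$ invertible, then $n$ can be chosen so that $b_n,a_{n+1},b_{n+1}$ are also finite and invertible.
\item[(iii)] If $x$ is exceptional, then $\Delta_n^{(0)}(x)=\Delta_n^{(1)}(x)=0$ for all large $n$.
\end{enumerate}
\end{thm}

\begin{proof}
For (iii), formula \eqref{degS} shows that $E(x)_n^{(s)}$ has a subbundle of positive degree when $n$ is large. It is therefore not trivial, and Lemma \ref{lem:toep} applies.

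For (i) and (ii), let $\mathcal X$ be the class of systems $E$ of degree zero, with any nonzero $\alpha$ and $\beta$, such that
\[
\deg(S\cap E)\le0\quad\text{and}\quad\iota(S)\le0\qquad\text{for every invariant }S.
\]
It contains $E(x)$ for every non-exceptional $x$, since a trivial bundle has no subbundle of positive degree. By \eqref{degS}, it is closed under $E\mapsto E_1^{(0)}$.

We first parametrize $\mathcal X$. If some $E\in\mathcal X$ had $k_i-k_{i+1}\ge3$, Lemma \ref{lem:inv}(c) would give an invariant subbundle of positive degree. So all gaps are at most $2$. As $\sum k_i=0$, only finitely many types $(k_i)$ occur. For each type, fix the bundle $\bigoplus\cO(k_i)$. The connections on it for which $\nabla$ has at most simple poles at $0$ and $\infty$ form a finite-dimensional affine space. Consider the triples $(\alpha,\beta,\nabla)$ that belong to $\mathcal X$, with the topology induced by the Zariski topology. Let $\cP$ be the disjoint union of these finitely many spaces. It is Noetherian, because every subspace of a Noetherian space is. Define $\varphi:\cP\to\cP$ by choosing, for each $E$, a point that represents $E_1^{(0)}$.

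Next, for all $n\in\Z$ and $s=0,1$, the triviality of $E_n^{(s)}$ is an open condition on $\cP$. Indeed, fix the type. The sections of $E_n^{(s)}(-\infty)$ lie in the fixed finite-dimensional space of sections of $E$ with poles of order at most $|n|+2$ at $0$ and $\infty$. They are cut out by requiring $v\Pi$ and $v(1-\Pi)$ to have prescribed orders at these two points. These are finitely many linear equations, whose coefficients are polynomials in $\alpha^{-1}$, $\beta^{-1}$ and the coordinates of $\nabla$. Having only the zero solution is an open condition.

For a finite set $I\subset\Z_{\ge0}\times\{0,1\}$, put
\[
O_n=\{E\in\cP:\ E_{n+k}^{(s)}\text{ is trivial for all }(k,s)\in I\}.
\]
These sets are open, and $\varphi^{-1}(O_n)=O_{n+1}$. Lemmas \ref{lem:noeth} and \ref{lem:toep} now give a number $N(p,I)$ with the following property. If $x$ is not exceptional and $\Delta_k^{(s)}(x)\ne0$ for all $(k,s)\in I$, then any $N(p,I)$ consecutive nonnegative integers contain an $n$ with $\Delta_{n+k}^{(s)}(x)\ne0$ for all $(k,s)\in I$.

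For $I=\{(0,0),(0,1),(1,1)\}$ the condition on $\Delta_k^{(s)}(x)$ always holds, and Lemma \ref{lem:reg} gives (i). For $I=\{0,1,2\}\times\{0,1\}$ it holds under the assumption of (ii), by \eqref{dets}. Lemma \ref{lem:reg} then shows that $\Phi^n$ and $\Phi^{n+1}$ are regular at $x$, and \eqref{dets} shows that $u_n,a_{n+1},u_{n+1}$ are invertible. We take $N(p)$ to be the larger of the two bounds.
\end{proof}

\begin{rmk}
Suppose that the orbit of a non-exceptional point meets a singularity. Part (i) says that within $N(p)$ steps the solution is finite again, that its value does not depend on how the singularity is approached, and that all $4p^2$ degrees of freedom are recovered. Nothing is assumed about the rank or multiplicity of the singularity, or about further singularities overlapping it. By comparison, \cite{CMT} obtains an explicit confinement time for matrix dP I, but only for generic singularities.
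\end{rmk}

\begin{rmk}\label{rmk:sharp}
Confinement can really fail at exceptional points. Take $p=1$, $K=0$, $\alpha<0<\beta$, and real $a$ and $b\ne0$. Put $u=1/b$, $c=-1-\alpha b-\beta/b$ and $\beta d=b+\alpha ab$. Then $\bar a=0$ and $\bar u$ has the form $0/0$. Perturbing $c$ and $d$, we can make $\Phi$ tend to $(0,w,\bar c,0)$ for any $w\in\C$, where $\bar c=\alpha a-\alpha b-\beta/b$ is real. By Remark \ref{rmk:pos} and Lemma \ref{lem:reg}, every $\Phi^{n-1}$ is locally biholomorphic at this point for all but countably many $w$. So the limit of $\Phi^n$ depends on $w$, and no $\Phi^n$ with $n\ge1$ is regular at $x$.
\end{rmk}

\subsection{Degree growth}

The degree of a tuple of rational functions is the least $D$ such that its entries are quotients of polynomials of degree at most $D$ with a common denominator. It is subadditive under sums, matrix products and concatenation.

\begin{thm}\label{thm:deg}
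For all $p\ge1$, all $\alpha,\beta\ne0$, all $K$ and all $n,k\ge1$,
\[
\deg\Phi^n\le22\,p\,(n+2)(2n+3),\qquad\deg\Phi^{2k}\ge p\,k(k-1).
\]
In particular, the algebraic entropy $\lim_{n\to\infty}n^{-1}\log\deg\Phi^n$ of \eqref{dP} is zero.
\end{thm}

\begin{proof}
Induction in \eqref{mom} gives $\deg m_j\le j-1$ for $j\ge1$ and $\deg m_{-j}\le2j+1$ for $j\ge0$. So for $l\le n+1$, every minor of $\Lambda_{l+1}^{(s)}$ has degree at most $D=p(n+2)(2n+3)$. By Cramer's rule, $H_l^{\pm1}$ and $\tau_l^{\pm1}$ have degree at most $D$. From \eqref{ab}, \eqref{cd} and $d_n=a_nu_{n-1}$, the degrees of $a_n,u_n,c_n,d_n$ are at most $2D,4D,10D,6D$. This proves the upper bound.

For the lower bound, first let $p=1$. Consider a line $\ell$ on which $u=0$, the values $a$ and $c$ are fixed with $\alpha a\notin\Z$ and $K+c\notin\Z$, and $d$ varies. By \eqref{exps} and Lemma \ref{lem:inv}(b), $E(x)$ has no invariant line for $x\in\ell$.

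\emph{Step 1: on $\ell$, the polynomial $\Delta_n^{(0)}$ has no common zero with $\Delta_{n-1}^{(0)}$ or $\Delta_{n+1}^{(1)}$.} Otherwise, by Lemma \ref{lem:toep}, some $F=E(x)_l^{(0)}$ and some $F_1^{(s)}$ are both nontrivial. Lemma \ref{lem:inv}(c) gives $F=M\oplus\cO(-1)$ with $M\cong\cO(1)$. The subsheaf $F'=F_1^{(s)}(-\infty)$ of $F$ has a nonzero section, which lies in $M$. Hence $\deg(M\cap F')\ge0$.

Now $F'$ is obtained from $F$ by multiplying the two exponential parts by powers of $t_0$ and $t_\infty$ whose exponents add up to $2$. If the fibre of $M$ differed from that of $L_z^\rr$ at both points, we would have $\deg(M\cap F')=-1$. So the two fibres agree at some $z$. Replacing $L_z^\ee$ by $t_zL_z^\ee$ in $F$ then gives a system of degree $-1$ that contains $\cO(1)$. It has $k_1-k_2\ge3$, and hence an invariant line, which is a contradiction.

\emph{Step 2: on $\ell$, the polynomial $\Delta_{2k}^{(0)}$ has degree $k(k-1)$ in $d$.} We have $m_0=0$, and \eqref{mom} gives $\deg_dm_{\pm j}\le(j-1)/2$ for $j\ge1$. Let $g_{j-1}^\pm$ be the coefficient of $d^{(j-1)/2}$ in $m_{\pm j}$, taken to be zero for even $j$. The leading terms of \eqref{mom} give $g_0^+=1$, $g_0^-=-\alpha/\beta$ and
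\[
g_j^+=\frac\beta\alpha\sum_{i=0}^{j-2}g_i^+g_{j-2-i}^+,\qquad g_j^-=-\sum_{i=0}^{j-2}g_i^-g_{j-2-i}^-\qquad(j\ge1).
\]
Thus $g_{2i}^+=(\beta/\alpha)^i\,\mathrm{Cat}_i$ and $g_{2i}^-=-(\alpha/\beta)^{i+1}\mathrm{Cat}_i$, where $\mathrm{Cat}_i$ are the Catalan numbers. Up to scaling, these are the moments of the semicircle law, so their Hankel determinants are nonzero.

A permutation $\pi$ of $\{0,\dots,2k-1\}$ satisfies $\sum_i|i-\pi(i)|\le2k^2$, with equality exactly when it exchanges the two halves. Hence $\deg_d\Delta_{2k}^{(0)}\le k^2-k$, and the coefficient of $d^{k^2-k}$ is
\[
\pm\det(g_{i+j}^+)_{i,j=0}^{k-1}\,\det(g_{i+j}^-)_{i,j=0}^{k-1}\ne0 .
\]

\emph{Step 3: denominators.} Let $n=2k$. By Step 1, the greatest common divisor of $\Delta_n^{(0)}$ and $\Delta_{n-1}^{(0)}\Delta_{n+1}^{(1)}$ in $\C[a,u,c,d]$ has no zero on $\ell$, so it is constant there. By \eqref{dets} and Step 2, every denominator of $a_n$ is divisible by a fixed polynomial of degree at least $k(k-1)$.

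For general $p$, a constant conjugation makes $K$ upper triangular without changing the degree. For diagonal $a,u,c,d$, the moments are upper triangular, and their diagonal entries are the scalar moments with parameters $K_{ii}$. So each $\Delta_l^{(s)}$ is a product of $p$ scalar determinants, and $\Phi^n$ is regular at a generic diagonal point by Lemma \ref{lem:reg}. The least common denominator of $\Phi^n$ therefore restricts to a nonzero polynomial on the diagonal matrices. The diagonal entries of $a_n$ are the scalar solutions, so this restriction is divisible by $p$ polynomials in disjoint sets of variables, each of degree at least $k(k-1)$. This proves the lower bound.
\end{proof}

\section{Conclusion and Discussion}\label{sec:end}

We have shown that the matrix dP equation \eqref{dP} is equivalent to the moment recursion \eqref{mom}. Every nonsingular solution consequently comes from noncommutative Laurent bi-OPs, and for $\alpha<0<\beta$ the half-lattice solutions come from the weights \eqref{weights}. Because the moments are polynomial in the initial data, the same formulas describe singular orbits. For every matrix size, they yield confinement of all singularities on non-exceptional orbits, together with quadratic degree growth.

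Two questions remain open. The bound $N(p)$ comes from a compactness argument, and we have no explicit value for it. Also, at an exceptional point we have proved that the Toeplitz determinants eventually vanish, but we have shown that confinement itself fails only for the family in Remark \ref{rmk:sharp}. The proofs use mainly a Lax matrix that is polynomial in the unknowns and a shift that is a Schlesinger transformation. It would be interesting to adapt them to the matrix dP I equation of \cite{CMT} and to the hierarchy of \cite{Bob2}.

\begin{thebibliography}{99}\small
\bibitem{AvMV} M. Adler, P. van Moerbeke and P. Vanhaecke, Singularity confinement for a class of $m$-th order difference equations of combinatorics, arXiv:math-ph/0601020.
\bibitem{Adler} V. E. Adler, Painlev\'e type reductions for the non-Abelian Volterra lattices, J. Phys. A 54, 035204; arXiv:2010.09021.
\bibitem{AS} V. E. Adler and V. V. Sokolov, On matrix Painlev\'e II equations, arXiv:2012.05639.
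\bibitem{AB} D. Arinkin and A. Borodin, Moduli spaces of $d$-connections and difference Painlev\'e equations, Duke Math. J. 134 (2006), 515--556.
\bibitem{BGT} J. P. Bell, D. Ghioca and T. J. Tucker, The dynamical Mordell--Lang problem for Noetherian spaces, Funct. Approx. Comment. Math. 53 (2015), 313--328.
\bibitem{BV} M. P. Bellon and C.-M. Viallet, Algebraic entropy, Comm. Math. Phys. 204 (1999), 425--437.
\bibitem{Bob1} I. Bobrova, Affine Weyl groups and non-Abelian discrete systems: an application to the $d$-Painlev\'e equations, arXiv:2403.18463.
\bibitem{Bob2} I. Bobrova, A non-commutative discrete first Painlev\'e hierarchy: the Lax pair approach, arXiv:2605.29722.
\bibitem{BRRS} I. Bobrova, V. Retakh, V. Rubtsov and G. Sharygin, A fully noncommutative analog of the Painlev\'e IV equation and a structure of its solutions, arXiv:2205.05107.
\bibitem{BFM} A. Branquinho, A. Foulqui\'e Moreno and M. Ma\~nas, Matrix biorthogonal polynomials: eigenvalue problems and non-Abelian discrete Painlev\'e equations, arXiv:1807.07119.
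\bibitem{CdlI} M. Cafasso and M. D. de la Iglesia, The Toda and Painlev\'e systems associated with semiclassical matrix-valued orthogonal polynomials of Laguerre type, SIGMA 14 (2018), 076.
\bibitem{CT} A. S. Carstea and T. Takenawa, Space of initial conditions and geometry of two 4-dimensional discrete Painlev\'e equations, J. Phys. A 52 (2019), 275201.
\bibitem{CM} G. A. Cassatella-Contra and M. Ma\~nas, Riemann--Hilbert problems, matrix orthogonal polynomials and discrete matrix equations with singularity confinement, Stud. Appl. Math. 128 (2012), 252--274.
\bibitem{CM2} G. A. Cassatella-Contra and M. Ma\~nas, Matrix biorthogonal polynomials in the unit circle: Riemann--Hilbert problem and matrix discrete Painlev\'e II system, arXiv:1601.07236.
\bibitem{CMT} G. A. Cassatella-Contra, M. Ma\~nas and P. Tempesta, Singularity confinement for matrix discrete Painlev\'e equations, arXiv:1311.0557.
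\bibitem{DY} D. Dai and X. Yue, Nonisospectral deformations of noncommutative Laurent biorthogonal polynomials and matrix discrete Painlev\'e-type equations, arXiv preprint, October 2025.
\bibitem{GGRW} I. Gelfand, S. Gelfand, V. Retakh and R. L. Wilson, Quasideterminants, Adv. Math. 193 (2005), 56--141.
\bibitem{GRP} B. Grammaticos, A. Ramani and V. Papageorgiou, Do integrable mappings have the Painlev\'e property?, Phys. Rev. Lett. 67 (1991), 1825--1828.
\bibitem{HvR} E. Hendriksen and H. van Rossum, Orthogonal Laurent polynomials, Indag. Math. 48 (1986), 17--36.
\bibitem{IMT} M. Ishikawa, T. Mano and T. Tsuda, Determinant structure for $\tau$-function of holonomic deformation of linear differential equations, Comm. Math. Phys. 363 (2018), 1081--1101.
\bibitem{JM} M. Jimbo and T. Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. II, Physica D 2 (1981), 407--448.
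\bibitem{JTW} W. B. Jones, W. J. Thron and H. Waadeland, A strong Stieltjes moment problem, Trans. Amer. Math. Soc. 261 (1980), 503--528.
\bibitem{KMNOY} K. Kajiwara, T. Masuda, M. Noumi, Y. Ohta and Y. Yamada, Determinant formulas for the Toda and discrete Toda equations, Funkcial. Ekvac. 44 (2001), 291--307.
\bibitem{KMO} K. Kajiwara, M. Mazzocco and Y. Ohta, A remark on the Hankel determinant formula for solutions of the Toda equation, arXiv:nlin/0701029.
\bibitem{KMZ} S. Kharchev, A. Mironov and A. Zhedanov, Faces of relativistic Toda chain, Internat. J. Modern Phys. A 12 (1997), 2675--2724.
\bibitem{Magnus} A. P. Magnus, Riccati acceleration of Jacobi continued fractions and Laguerre--Hahn orthogonal polynomials, Lecture Notes in Math. 1071, Springer, 1984, 213--230.
\bibitem{NSKGR} F. Nijhoff, J. Satsuma, K. Kajiwara, B. Grammaticos and A. Ramani, A study of the alternate discrete Painlev\'e II equation, Inverse Problems 12 (1996), 697--716.
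\bibitem{DLMF} NIST Digital Library of Mathematical Functions, \url{https://dlmf.nist.gov}.
\bibitem{RW} M. N. Rebocho and N. S. Witte, Integrable differential systems for deformed Laguerre--Hahn orthogonal polynomials, arXiv:2205.14245.
\bibitem{RR} V. Retakh and V. Rubtsov, Noncommutative Toda chains, Hankel quasideterminants and the Painlev\'e II equation, J. Phys. A 43 (2010), 505204.
\bibitem{Sakai} H. Sakai, Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, Comm. Math. Phys. 220 (2001), 165--229.
\bibitem{Tak} T. Takenawa, Algebraic entropy and the space of initial values for discrete dynamical systems, J. Phys. A 34 (2001), 10533--10545.
\bibitem{Tak26} T. Takenawa, Degree growth, orbit graphs, and functoriality for birational dynamical systems, arXiv:2606.29274.
\bibitem{VA} W. Van Assche, Orthogonal Polynomials and Painlev\'e Equations, Cambridge University Press, 2018.
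\bibitem{Wasow} W. Wasow, Asymptotic Expansions for Ordinary Differential Equations, Interscience, 1965.
\bibitem{YCHL} X.-L. Yue, X.-K. Chang, X.-B. Hu and Y.-J. Liu, On Laurent biorthogonal polynomials and Painlev\'e-type equations, Proc. Amer. Math. Soc. 150 (2022), 4369--4381.
\end{thebibliography}

\end{document}
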